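\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\renewcommand\thesection{\arabic{section}}
\renewcommand\thesubsection{\thesection.\arabic{subsection}}
\renewcommand\thesectiondis{\arabic{section}}
\renewcommand\thesubsectiondis{\thesectiondis.\arabic{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\kq}{$\mathbf{k^2Q}$}
\newcommand{\ku}{$\mathbf{k^2U}$}
\newcommand{\Us}{U_{\mathrm{sum}}}

\title{A Weighted-Workload Framework for Exact Utilization Bounds and Speed-Up Factors of Global RM and DM Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the utilization bound of global rate-monotonic (RM) scheduling. On $M\ge2$ processors, an implicit-deadline sporadic task system with maximum task utilization $U_{\max}$ is schedulable if its total utilization is at most $U_{\max}+M\ln\frac{2}{1+U_{\max}}$. The bound is tight for every $M$ and every $U_{\max}$. It replaces the capacity augmentation factor $2.823$ of the \kq{} framework by the exact factor, which is about $1.878$ on two processors and increases to about $2.668$.

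The analysis weights the higher-priority workload by the time at which it is executed. The same method gives the exact speed-up factor of global deadline-monotonic (DM) scheduling for constrained deadlines, again for every $M\ge2$. This factor is $3-2/M$ for $M\le6$ and tends to about $2.84306$, whereas the best known upper bound was $3-1/M$. For arbitrary deadlines, we show that $3-1/M$ is exact.
\end{abstract}

\section{Introduction}

A utilization bound certifies the timing correctness of a real-time system from one or two numbers. The exact bound is known for uniprocessor RM scheduling~\cite{LL} and for global earliest-deadline-first (EDF) scheduling~\cite{GFB}. On a multiprocessor, a useful bound for RM or EDF has to depend on the largest task utilization $U_{\max}$, because of Dhall's effect~\cite{Dhall}. For global RM, a gap has remained between the proven bounds and the known unschedulable systems. The obstacle is \emph{carry-in} work, which is released before the analyzed interval but executed inside it.

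\medskip\noindent\textbf{Related Work.}
Andersson et al.~\cite{ABJ} obtained the capacity augmentation factor $3-2/M$ for global RM on $M$ processors. Following Baker~\cite{Baker}, Bertogna et al.~\cite{BCL} proved the utilization bound $U_{\max}+\frac M2(1-U_{\max})$. The \kq{} framework of Chen, Huang, and Liu~\cite{k2Q} gave a quadratic test with the factor $\frac{3+\sqrt7}{2}\approx2.823$. On the negative side, Lundberg~\cite{Lundberg} showed that the factor is asymptotically at least $1/0.37482\ldots\approx2.668$. Baker~\cite{BakerTR,Baker} gave unschedulable systems with total utilization arbitrarily close to $U_{\max}+M\ln\frac2{1+U_{\max}}$.

Lundberg also stated a matching guarantee, in the form of a threshold for the hybrid algorithm RM-US that tends to $0.37482$. A gap in that argument is identified in \cite[Appendix~C]{k2Q}, and the later overview in~\cite{Push} again regards the proof as incomplete.

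For global DM, the speed-up factor $3-1/M$ was proved by Baruah et al.~\cite{BBMS} for constrained deadlines, and by Chen, von der Br\"uggen, and Ueter~\cite{Push} for arbitrary deadlines. The lower bounds recorded in~\cite{Push} are $2.668$ (asymptotically) and $3-\frac3{M+1}$, respectively. The constant $2.84306$ was found by Chen~\cite{Chen} for a different algorithm, \emph{partitioned} DM, whose analysis involves no carry-in work.

\medskip\noindent\textbf{Comparison to \kq{}:}
Let $u$ be the largest of the utilizations $U_1,\ldots,U_k$ of the $k$ highest-priority tasks, and suppose that $S=\frac1M\sum_{i<k}U_i\le1$. The \kq{} test for global RM accepts the $k$-th task if
\begin{equation}\label{eq:k2q}
u\le 1-2S+\frac12\Big(S^2+\sum_{i<k}\frac{U_i^2}{M^2}\Big).
\end{equation}
The linear program behind this test is solved exactly in~\cite{k2Q}, so an improvement needs more information about the schedule. We use two additional facts. First, a job runs on one processor at a time, so a large job that is released late also executes late. Second, \kq{} credits a carry-in job with past progress only at the rate $U_i$. We prove that, apart from a short initial stretch, such a job has progressed at a rate of at least $2u/(1+u)$.

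\medskip\noindent\textbf{Contributions.}
The following results hold for every $M\ge2$. Table~\ref{tab} gives numerical values.
\begin{itemize}
\item The utilization bound of global RM is exactly $U_{\max}+M\ln\frac2{1+U_{\max}}$ (Theorem~\ref{thm:rm}). This determines its capacity augmentation and speed-up factors (Corollary~\ref{cor:rm}).
\item A per-task form of the bound dominates Eq.~\eqref{eq:k2q} and proves Lundberg's asymptotic guarantee (Theorem~\ref{thm:task}).
\item For constrained deadlines, the speed-up factor of global DM is exactly $\min\{3-2/M,\,1/\xi_M\}$, where $\xi_Me^{\xi_M}=\frac{M}{2M-1}$ (Theorem~\ref{thm:dm}).
\item For arbitrary deadlines, the upper bound $3-1/M$ of~\cite{Push} is tight (Theorem~\ref{thm:arb}).
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $M=2$ & $M=4$ & $M=8$ & $M=16$ & $M\to\infty$\\\hline
RM, upper bound from \cite{ABJ,BCL,k2Q} & 2 & 2.5 & 2.75 & 2.823 & 2.823\\
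RM, exact value & 1.878 & 2.278 & 2.474 & 2.571 & 2.668\\\hline
Constrained-deadline DM, upper bound from \cite{BBMS} & 2.5 & 2.75 & 2.875 & 2.938 & 3\\
Constrained-deadline DM, exact value & 2 & 2.5 & 2.711 & 2.777 & 2.843\\\hline
\end{tabular}
\caption{Speed-up factors of global scheduling (rounded).}\label{tab}
\end{table}

\section{Task and Scheduling Models}

A sporadic task $\tau_i$ has a worst-case execution time $C_i>0$, a relative deadline $D_i$, and a period $T_i$. Its jobs are released at least $T_i$ apart and run in release order, on at most one processor at a time. A job is \emph{pending} from its release until its completion. The utilization of $\tau_i$ is $U_i=C_i/T_i$, and its density is $C_i/\min\{D_i,T_i\}$. We write $\Us=\sum_iU_i$ and $U_{\max}=\max_iU_i\le1$. Deadlines are \emph{implicit} if $D_i=T_i$ for all $i$, \emph{constrained} if $D_i\le T_i$ for all $i$, and \emph{arbitrary} if unrestricted. The demand bound function of a set of tasks is
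\[
\mathrm{dbf}(t)=\sum_i\max\Big\{0,\Big\lfloor\frac{t-D_i}{T_i}\Big\rfloor+1\Big\}C_i .
\]

The platform has $M$ identical processors of speed $1$, and every schedule starts at a finite time. Global preemptive fixed-priority scheduling always runs the (up to) $M$ highest-priority tasks that have pending jobs. Tasks are indexed from the highest priority to the lowest. RM prefers shorter periods and DM prefers shorter relative deadlines, with ties broken in any fixed way. A system is \emph{schedulable} by an algorithm if the algorithm meets all deadlines for every legal release sequence. It is \emph{feasible at speed $x$} if every legal release sequence has some schedule that meets all deadlines on $M$ processors of speed $x$.

\medskip\noindent\textbf{Augmentation Factors:}
An algorithm has \emph{speed-up factor} $b$ if it schedules every system that is feasible at speed $1/b$. For implicit deadlines, it has \emph{capacity augmentation factor} $b$ if it schedules every system with $U_{\max}\le1/b$ and $\Us\le M/b$. These two inequalities characterize feasibility at speed $1/b$ (see, e.g., \cite{Horn}), so the two notions coincide for implicit deadlines. The \emph{exact} factor is the smallest valid $b$.

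\section{Analysis Flow}\label{sec:flow}

In this section and the next, deadlines are constrained. Consider a schedule with a deadline miss, and let $\tau_k$ be the highest-priority task that misses a deadline. We scale time so that $D_k=1$. Let $r$ be the release time of the first job of $\tau_k$ that is late.

Call an instant \emph{open} if fewer than $M$ of the tasks $\tau_1,\ldots,\tau_{k-1}$ are running. The only property of the scheduler that we use is
\begin{center}
(P)\quad at an open instant, each of $\tau_1,\ldots,\tau_k$ that has a pending job is running.
\end{center}
In particular, the open time in $[r,r+1)$ is less than $C_k$.

A job of $\tau_1,\ldots,\tau_{k-1}$ is a \emph{carry-in job at time $s$} if it is released strictly before $s$ and completes strictly after $s$. Let $Y\ge0$ be the smallest number such that there is no carry-in job at $r-Y$. By (P), at least one higher-priority task runs at every instant of $(r-Y,r)$. For $0\le y\le Y$, let
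\[
N(y)=\text{the amount of open time in }[r-y,r).
\]
The function $N$ is continuous and $N(0)=0$.

Each analysis chooses some $y\in[0,Y]$ and examines the \emph{window} $[r-y,r+1)$, of length $\ell=1+y$. It then compares a lower bound and an upper bound on the higher-priority work in this window. Extending the window to the left is a standard step~\cite{Baker,BBMS,k2Q}. For RM we will do it twice, using the outcome of the first analysis to strengthen the second.

\section{The Weighted-Workload Framework}

Fix $y\in[0,Y]$ and move the time origin so that the window is $[0,\ell)$.

\begin{definition}
A \emph{weight} is a non-increasing function $w:(0,\infty)\to[0,1]$ that vanishes for $t>\ell$. We specify weights only on $(0,\ell]$, and write $\|w\|=\int_0^\ell w(t)\,dt$. For $i<k$, the \emph{weighted workload} $W_i$ is the integral of $w$ over the instants of the window at which $\tau_i$ runs.
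\end{definition}

Weights play the role of dual multipliers for the linear programs in \kq{} and \ku{}~\cite{k2Q,k2U}.

Since $\tau_i$ meets its deadlines, it has at most one carry-in job at time $0$. If this job exists, let $-a_i$ be its release time and let $z_i$ be the amount it has executed before time $0$. Otherwise let $a_i=z_i=0$. In both cases $a_i<T_i$. Number the jobs of $\tau_i$ that are pending somewhere in the window as $0,1,\ldots,n_i$, and set $n_i=0$ if there is none.

\begin{lemma}\label{lem:basic}
For every $i<k$ we have $y+a_i\le Y$ and
\begin{equation}\label{eq:progress}
z_i\ge N(y+a_i)-N(y).
\end{equation}
Let $w$ be a weight. If $n_i=0$, then $W_i\le C_i$. If $n_i\ge1$, then $t_i=n_iT_i-a_i$ lies in $(0,\ell)$ and
\begin{equation}\label{eq:upper}
W_i\le n_iC_i-z_i+\int_{t_i}^{t_i+C_i}w(s)\,ds .
\end{equation}
Finally,
\begin{equation}\label{eq:lower}
\sum_{i<k}W_i>M\|w\|-(M-1)N(y)-MC_k .
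\end{equation}
\end{lemma}
\begin{proof}
If $y+a_i>Y$, the carry-in job would also be a carry-in job at $r-Y$, which is impossible. By (P), this job has run at every open instant since its release. This gives Eq.~\eqref{eq:progress}.

Jobs $0,\ldots,n_i-1$ execute at most $n_iC_i-z_i$ units in the window, each with weight at most $1$. Job $n_i$ is released in $[t_i,\ell)$. It runs sequentially and $w$ is non-increasing, so its contribution is at most the integral in Eq.~\eqref{eq:upper}.

At least $M$ higher-priority tasks run at each instant that is not open. The shortfall is at most $M-1$ at an open instant before $r$, and at most $M$ at an open instant from $r$ on. Since $w\le1$, Eq.~\eqref{eq:lower} follows.
\end{proof}

\subsection{Notes on Using the Framework}\label{sec:notes}

If $y$ minimizes $N(y)-cy$ on $[0,Y]$ for a constant $c$, then $N(0)=0$ and Eq.~\eqref{eq:progress} give
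\begin{equation}\label{eq:slope}
N(y)\le cy\qquad\text{and}\qquad z_i\ge ca_i\quad\text{for all }i<k.
\end{equation}
This is our form of the forced-forward argument of~\cite{BBMS}.

Property (P) remains true if we leave any $m<M$ higher-priority tasks out of the analysis and replace $M$ by $M-m$. For this reason, the present section also allows $M=1$.

\begin{example}\textbf{A linear weight gives the quadratic bound.}
Consider global RM with $u$ and $S$ as in Eq.~\eqref{eq:k2q}. Take $c=u$, $\lambda=\ell+1-S$, and $w(t)=\min\{1,\lambda-t\}$. We have $C_i\le U_i\le\lambda U_i$. For $n_i\ge1$, Eq.~\eqref{eq:upper} and $z_i\ge U_ia_i$ give $W_i\le U_i(t_i+w(t_i))\le\lambda U_i$. Eq.~\eqref{eq:lower} now implies $u\ell>(1-S)\ell-S+S^2/2$, and hence $u>1-2S+S^2/2$. This recovers Eq.~\eqref{eq:k2q} up to the term $\frac12\sum U_i^2/M^2$, which vanishes as $M\to\infty$.
\end{example}

The remaining lemmas of this section share the following setting.

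\begin{definition}\label{def:rm}
Let $0<u<1$ and define
\[
\rho=\ln\frac2{1+u},\qquad \sigma=\frac{2u}{1+u},\qquad \gamma=\frac{\sigma(1-\sigma)}4,\qquad G=(\sigma-u)\gamma .
\]
The tasks $\tau_1,\ldots,\tau_k$ are \emph{$u$-bounded} if their deadlines are implicit, $T_i\le T_k=1$ and $U_i\le u$ for all $i<k$, and
\[
U_k\le u-\Delta,\qquad \sum_{i<k}U_i\le M\rho+\Delta
\]
for some $\Delta\in[0,u]$. If $M=1$, we require $\Delta=0$.
\end{definition}

Note that $u<\sigma<1$ and $e^\rho=2-\sigma$. Suppose that the tasks are $u$-bounded and that some weight satisfies $W_i\le\lambda U_i$ for all $i<k$. Then Eq.~\eqref{eq:lower} yields
\begin{equation}\label{eq:master}
(M-1)N(y)>M\big(\|w\|-\lambda\rho-u\big)+(M-\lambda)\Delta .
\end{equation}

\subsection{A Lower Bound on the Open Time}

The first analysis uses the slope $c=\sigma$. At this slope, carry-in jobs cause no loss for a large class of weights.

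\begin{definition}
A pair $(w,\lambda)$ is \emph{admissible} if $w$ is a weight and $w(t)\le\lceil t\rceil(\lambda/t-1)$ for all $0<t\le\ell$.
\end{definition}

Since $w(\ell)\ge0$, admissibility implies $\lambda\ge\ell\ge1$.

\begin{lemma}\label{lem:admissible}
Suppose that the tasks are $u$-bounded, $(w,\lambda)$ is admissible, and $z_i\ge\sigma a_i$. Then $W_i\le\lambda U_i$.
\end{lemma}
\begin{proof}
We drop the index $i$. If $n=0$, then $W\le C\le U\le\lambda U$. Let $n\ge1$, and put
\[
\delta=\frac{Ua}{1+U},\qquad p=\min\{\ell,\,t+\delta\}.
\]
Then $\delta\le C$ and $2\delta\le\sigma a\le z$. Since $nC=U(t+a)=Ut+(1+U)\delta$,
\[
nC+(p-t)=Up+(1+U)\delta+(1-U)(p-t)\le Up+z .
\]
Bounding $w$ by $1$ on $[t,p]$ in Eq.~\eqref{eq:upper}, we obtain $W\le Up+\int_p^{t+C}w(s)\,ds$.

If $p=\ell$, the integral vanishes and $W\le U\ell\le\lambda U$. Otherwise $p=nT-\frac a{1+U}\le n$, and the interval of integration has length $C-\delta=U(T-\frac a{1+U})\le Up/n$. As $n\ge\lceil p\rceil$, admissibility gives $W\le Up\,(1+w(p)/\lceil p\rceil)\le\lambda U$.
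\end{proof}

\begin{lemma}\label{lem:weights}
For every $y\ge0$ there is an admissible pair $(w,\lambda)$ for the window length $\ell=1+y$ with
\[
\|w\|-\lambda\rho-u\ge\sigma y-G .
\]
Moreover, $\lambda\le2+y$, and $\lambda\le2$ if $y\le1/3$.
\end{lemma}
\begin{proof}
The weights are explicit. They are given and evaluated in Appendix~A.
\end{proof}

\begin{lemma}\label{lem:open}
If the tasks are $u$-bounded, then $N(y)\ge\sigma y-G$ for all $y\in[0,Y]$.
\end{lemma}
\begin{proof}
Let $y$ minimize $N(y)-\sigma y$, and suppose that $N(y)<\sigma y-G$. In particular, $\sigma y-G>0$. Take $(w,\lambda)$ from Lemma~\ref{lem:weights}. By Eq.~\eqref{eq:slope} and Lemma~\ref{lem:admissible}, Eq.~\eqref{eq:master} applies, and so
\[
(M-1)N(y)>M(\sigma y-G)-(\lambda-M)\Delta .
\]
We claim that $(\lambda-M)\Delta\le\sigma y-G$. This is clear if $\Delta=0$ or $\lambda\le M$. In the remaining case $\lambda>M\ge2$, so $y>1/3>\gamma$ and
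\[
(\lambda-M)\Delta\le uy\le uy+(\sigma-u)(y-\gamma)=\sigma y-G .
\]
Thus $(M-1)N(y)>(M-1)(\sigma y-G)$, a contradiction.
\end{proof}

\subsection{The Logarithmic Utilization Bound}

The second analysis uses the slope $c=u$ and a hyperbolic weight. Lemma~\ref{lem:open} will supply the progress assumed in the next lemma.

\begin{lemma}\label{lem:hyper}
Suppose that the tasks are $u$-bounded. Let $\lambda=(1+u)\ell$ and $w(t)=\min\{1,\lambda/t-1\}$. If $z_i\ge\max\{ua_i,\ \sigma a_i-G\}$, then $W_i\le\lambda U_i$.
\end{lemma}
\begin{proof}
We again drop the index $i$. If $n=0$, then $W\le C\le\lambda U$. If $n\ge2$, then $t\ge T$, so $C\le Ut$ and Eq.~\eqref{eq:upper} gives
\[
W\le U(t+a)-z+Ut\,w(t)\le Ut\,(1+w(t))\le\lambda U .
\]

Now let $n=1$. Put $\sigma'=\frac{2U}{1+U}\le\sigma$ and $f=t+C=(1+U)T-a$. Then
\[
f\le\lambda,\qquad 2C=\sigma'(f+a),\qquad t\le\frac f{1+U}.
\]
For all $0<s\le\lambda$ we have $1-w(s)\ge\max\{0,\,2-\lambda/s\}$. This includes $s>\ell$, where $w(s)=0$. Therefore
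\[
\int_t^f(1-w(s))\,ds\ge\int_{f/(1+U)}^f\Big(2-\frac\lambda s\Big)ds=\sigma'f-\lambda\ln(1+U).
\]
Eq.~\eqref{eq:upper} reads $W\le2C-z-\int_t^f(1-w(s))\,ds$, and so
\begin{equation}\label{eq:two}
W\le\lambda\ln(1+U)+\sigma'a-z .
\end{equation}
If $\sigma'\le u$, then $\sigma'a\le z$ and we are done. Suppose that $\sigma'>u$. The hypothesis on $z$ says that $z\ge ua+(\sigma-u)\max\{0,a-\gamma\}$, which gives $\sigma'a-z\le(\sigma'-u)\gamma$. Using $\gamma\le\sigma/4\le u/2$ and $(\sigma'-u)u\le(\sigma')^2/4$, we get
\[
\sigma'a-z\le\frac{(\sigma')^2}8=\frac{U^2}{2(1+U)^2}\le\int_0^U\frac{s}{1+s}\,ds=U-\ln(1+U).
\]
Since $\lambda\ge1$, Eq.~\eqref{eq:two} yields $W\le\lambda U$.
\end{proof}

\begin{lemma}\label{lem:main}
If the tasks are $u$-bounded, the deadline miss assumed in Section~\ref{sec:flow} cannot occur.
\end{lemma}
\begin{proof}
Let $y$ minimize $N(y)-uy$. By Eq.~\eqref{eq:slope} and Lemma~\ref{lem:open}, $\sigma y-G\le N(y)\le uy$. Hence $y\le\gamma\le1-\sigma$, and
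\[
\lambda:=(1+u)\ell\le(1+u)(2-\sigma)=2 .
\]
It follows that $(M-\lambda)\Delta\ge0$. For each $i<k$, Eq.~\eqref{eq:slope} gives $z_i\ge ua_i$, while Eq.~\eqref{eq:progress} and Lemma~\ref{lem:open} give
\[
z_i\ge\sigma(y+a_i)-G-uy\ge\sigma a_i-G .
\]
Thus Lemma~\ref{lem:hyper} applies to every higher-priority task. Its weight satisfies
\[
\|w\|=\frac\lambda2+\int_{\lambda/2}^\ell\Big(\frac\lambda t-1\Big)dt=u\ell+\lambda\rho .
\]
Eq.~\eqref{eq:master} now gives $(M-1)N(y)>Muy$, which contradicts $N(y)\le uy$.
\end{proof}

\section{Applications to Sporadic Task Systems}

From here on, $M\ge2$. Two of our tightness proofs use the classical period pattern of Liu and Layland~\cite{LL}, replicated $M$ times.

\begin{example}\label{ex:stair}\textbf{Staircase tasks.}
Let $1/2<\theta<1$, let $q$ be a positive integer, and put $h=(1-\theta)/q$. For each $j=1,\ldots,q$, take $M$ tasks with $C=h$ and $D=T=\theta+jh$. Their total utilization is at most $M\ln(1/\theta)$. If they are released periodically from time $0$, their first jobs occupy all processors during $[0,1-\theta)$, and their second jobs do so during $[\theta+h,1+h)$.
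\end{example}

\subsection{Multiprocessor Implicit-Deadline Systems}

\begin{theorem}\label{thm:rm}
An implicit-deadline sporadic task system is schedulable by global RM on $M\ge2$ processors if
\begin{equation}\label{eq:rm}
\Us\le U_{\max}+M\ln\frac2{1+U_{\max}} .
\end{equation}
For every $M\ge2$ and every value of $U_{\max}$ in $(0,1]$, the right-hand side cannot be replaced by a larger number.
\end{theorem}
\begin{proof}
Let $u=U_{\max}$. If $u=1$, Eq.~\eqref{eq:rm} allows only one task. Let $u<1$, suppose that a deadline is missed, and choose $\tau_k$ as in Section~\ref{sec:flow}. With $\Delta=u-U_k$ we have $\sum_{i<k}U_i\le\Us-U_k\le M\rho+\Delta$. The tasks are therefore $u$-bounded, contrary to Lemma~\ref{lem:main}.

Tightness follows from the known construction~\cite{Lundberg,BakerTR}, which we include for completeness. Choose $1/2<\theta<(1+u)/2$, and add to Example~\ref{ex:stair} a task with period $1+h$ and utilization $u$. Its first job receives only $2\theta-1+h$ units by its deadline. For large $q$ this is less than $u$, and the largest utilization in the system is $u$. The total utilization is at most $u+M\ln(1/\theta)$, which tends to the right-hand side of Eq.~\eqref{eq:rm} as $\theta\to(1+u)/2$.
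\end{proof}

\begin{corollary}\label{cor:rm}
For implicit deadlines, the exact capacity augmentation factor and the exact speed-up factor of global RM are both $1/x_M$, where $x_M\in(0,1)$ solves
\[
(M-1)x=M\ln\frac2{1+x}.
\]
As $M$ grows, $1/x_M$ increases to $1/x_\infty\approx2.668$, where $x_\infty=\ln\frac2{1+x_\infty}\approx0.37482$.
\end{corollary}
\begin{proof}
The function $B(u)=u+M\ln\frac2{1+u}$ is non-increasing on $[0,1]$, and $B(x_M)=Mx_M$. If $U_{\max}\le x_M$ and $\Us\le Mx_M$, then $\Us\le B(U_{\max})$ and Theorem~\ref{thm:rm} applies. For any $x>x_M$, the same theorem gives an unschedulable system with $U_{\max}=x_M$ and $\Us\le Mx$. The last statement follows by dividing the defining equation by $M$.
\end{proof}

The framework also gives a test for individual tasks, in which no higher-priority task is charged more than $\rho$.

\begin{theorem}\label{thm:task}
Consider an implicit-deadline system under global fixed-priority scheduling, in which $\tau_1,\ldots,\tau_{k-1}$ meet their deadlines. Let $U_k\le u<1$ and $\rho=\ln\frac2{1+u}$. Suppose that every $i<k$ with $U_i<\rho$ satisfies $U_i\le u$ and $T_i\le T_k$. Then $\tau_k$ meets its deadlines if
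\begin{equation}\label{eq:task}
\sum_{i<k}\min\{U_i,\rho\}<M\rho .
\end{equation}
\end{theorem}
\begin{proof}
Let $m$ be the number of higher-priority tasks with $U_i\ge\rho$. Then $m<M$, and the other higher-priority tasks have total utilization below $(M-m)\rho$. Leave the $m$ tasks out as in Section~\ref{sec:notes}, and apply Lemma~\ref{lem:main} with $M-m$ processors and $\Delta=0$.
\end{proof}

\noindent\textbf{Remarks:}
Under global RM with $u=\max_{i\le k}U_i<1$, Eq.~\eqref{eq:task} accepts every task that Eq.~\eqref{eq:k2q} accepts. To see this, suppose that Eq.~\eqref{eq:task} fails. We can then lower the values $U_i$, $i<k$, until each is at most $\rho$ and $S=\rho$. The right-hand side of Eq.~\eqref{eq:k2q} is non-increasing in each $U_i$ while $S\le1$. As $0<\rho<3/4$, its original value is thus at most
\[
1-2\rho+\tfrac34\rho^2<1-2\rho+\rho^2-\tfrac13\rho^3\le2e^{-\rho}-1=u,
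\]
so Eq.~\eqref{eq:k2q} fails too.

RM-US$[x_\infty]$ gives top priority to the tasks with $U_i>x_\infty$ and orders the others by RM~\cite{ABJ}. If $\Us\le Mx_\infty$, fewer than $M$ tasks have top priority, so they are never delayed. All other tasks pass Theorem~\ref{thm:task} with $u=\rho=x_\infty$. This proves the guarantee of $37.482\%$ stated by Lundberg~\cite{Lundberg}.

\subsection{Multiprocessor Constrained-Deadline Systems}

For constrained deadlines, feasibility is no longer decided by utilizations. The next two lemmas, proved in Appendix~A, certify that our lower-bound systems are feasible.

\begin{lemma}\label{lem:dbf}
If $2/3\le\theta<1$, the tasks in Example~\ref{ex:stair} have $\mathrm{dbf}(t)\le M(1-\theta)t$ for $0<t\le1$, and $\mathrm{dbf}(t)\le M\big(1-\theta+(t-1)\ln\frac1\theta\big)$ for $t\ge1$.
\end{lemma}

\begin{lemma}\label{lem:feasible}
Fix $M\ge2$ and $x>0$, and consider task systems indexed by $q\to\infty$. Each has one \emph{large} task with $C\le x+O(1/q)$, $D\ge1$, and $T=q$. Its other tasks are \emph{small}: they have arbitrary deadlines, their maximum density is $O(1/q)$, and together they satisfy
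\begin{equation}\label{eq:demand}
\mathrm{dbf}(t)\le x\big(Mt-\min\{t,1\}\big)+O(t/q)
\end{equation}
uniformly in $t>0$. Then, for every $x'>x$, the system is feasible at speed $x'$ once $q$ is large enough.
\end{lemma}

\begin{theorem}\label{thm:dm}
Let $\xi_M>0$ satisfy $\xi_Me^{\xi_M}=\frac M{2M-1}$. For constrained-deadline sporadic task systems on $M\ge2$ processors, the exact speed-up factor of global DM is
\[
\min\Big\{3-\frac2M,\ \frac1{\xi_M}\Big\}.
\]
\end{theorem}
\begin{proof}
Steps 1 and 2 show that if a system is feasible at speed $x$ and global DM misses a deadline at speed $1$, then $x>\max\{\xi_M,\frac M{3M-2}\}$. Step 3 gives the matching systems.

\textbf{[Step 1:]}
Use the notation of Section~\ref{sec:flow}, so that $D_i\le D_k=1$ for $i<k$. Feasibility implies $C_k\le x$, $\Us\le Mx$, and $\sum_{i\le k}C_i\le Mx$. Choose $y$ as in Eq.~\eqref{eq:slope} with $c=x$, and define $d_i=\max\{C_i,\ n_iC_i-z_i\}$. We claim that
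\begin{equation}\label{eq:ff}
C_k+\sum_{i<k}d_i\le Mx\ell .
\end{equation}
Consider the following release sequence, in which every job needs its worst-case execution time. Task $\tau_k$, and every $\tau_i$ with $d_i=C_i$, releases a single job at time $0$. Every other $\tau_i$ with $i<k$ releases its jobs $0,\ldots,n_i-1$ at their original times. These jobs have deadlines no later than the original release of job $n_i$, so all deadlines in the sequence are at most $\ell$. At speed $x$, task $\tau_i$ can execute at most $xa_i\le z_i$ units before time $0$. Hence it must execute at least $d_i$ units in $[0,\ell]$, which proves Eq.~\eqref{eq:ff}.

\textbf{[Step 2:]}
First take $\lambda=\ell e^{-x}$ and $w(t)=\min\{1,\lambda/t\}$, so that $\|w\|=\lambda(1+x)$. Then $W_i\le d_i+\lambda U_i$ in each of the three possible cases:
\begin{itemize}
\item If $n_i=0$, then $W_i\le C_i\le d_i$.
\item If $n_i=1$, then $C_i=U_i(t_i+a_i)$ and $z_i\ge xa_i\ge U_ia_i$. So $W_i\le C_i-z_i+U_i(t_i+a_i)w(t_i)\le C_i+\lambda U_i$.
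\item If $n_i\ge2$, then $t_i\ge T_i$. So $W_i\le d_i+C_i\lambda/t_i\le d_i+\lambda U_i$.
\end{itemize}
Eqs.~\eqref{eq:lower} and~\eqref{eq:ff} give
\[
M\lambda(1+x)-(M-1)xy-MC_k<Mx\ell-C_k+\lambda Mx .
\]
With $C_k\le x$, this becomes $M\ell e^{-x}<(2M-1)x\ell$, that is, $x>\xi_M$.

Next take $w=1$. Then $W_i\le d_i+C_i$, and
\[
M\ell-(M-1)xy-MC_k<(Mx\ell-C_k)+(Mx-C_k).
\]
Since $M\ge2$ and $C_k\le x$, we obtain $M\ell<(2M-1)xy+(3M-2)x\le(3M-2)x\ell$, that is, $x>\frac M{3M-2}$.

\textbf{[Step 3:]}
Let $x=\max\{\xi_M,\frac M{3M-2}\}$ and $\theta=(2-1/M)x$. The two terms of the maximum give $\ln(1/\theta)\le x$ and $2\theta-1-x\ge0$, respectively. Also $1/3<x\le1/2$, so $2/3<\theta<1$. As in the examples for uniprocessor and partitioned DM~\cite{Davis,Chen}, we combine the staircase with tasks that are released rarely. For $q\ge2$, add to Example~\ref{ex:stair}
\begin{itemize}
\item $Mq$ small tasks with $(C,D,T)=\big((2\theta-1-x)/q,\ 1+h/2,\ q\big)$, omitted if $C=0$, and
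\item one large task with $(C,D,T)=(x+2h,\ 1+h,\ q)$.
\end{itemize}
Release all tasks periodically from time $0$. The tasks above the large one occupy all processors during $[0,\theta-x)$ and $[\theta+h,1+h)$. The large task receives only $x+h$ units and misses its deadline.

We now check Eq.~\eqref{eq:demand}, counting the staircase tasks as small. By Lemma~\ref{lem:dbf}, the demand of the small tasks for $t<1$ is at most $M(1-\theta)t\le M(\theta-x)t=(M-1)xt$. For $t\ge1$, it is at most
\[
M\big(1-\theta+x(t-1)\big)+M(2\theta-1-x)(1+t/q)=x(Mt-1)+O(t/q).
\]
By Lemma~\ref{lem:feasible}, for each $x'>x$ one of these systems is feasible at speed $x'$. So no factor below $1/x$ is valid.
\end{proof}

\noindent\textbf{Remarks:}
The two terms in Theorem~\ref{thm:dm} coincide at $M\approx6.02$. The factor is therefore $3-2/M$ for $2\le M\le6$ and $1/\xi_M$ for $M\ge7$. Its limit is about $2.84306$, so global DM is strictly worse for constrained deadlines than for implicit deadlines, even asymptotically.

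\subsection{Multiprocessor Arbitrary-Deadline Systems}

\begin{theorem}\label{thm:arb}
For arbitrary-deadline sporadic task systems on $M\ge2$ processors, the exact speed-up factor of global DM is $3-1/M$.
\end{theorem}
\begin{proof}
The validity of the factor $3-1/M$ is \cite[Theorem~5.2]{Push}. For tightness, let $x=1/(3-1/M)$, and take
\begin{itemize}
\item $Mq$ small tasks with $(C,D,T)=(x/q^2,\ 1,\ 1/q)$,
\item $Mq$ small tasks with $(C,D,T)=\big((1-\frac1M)x/q,\ 1+\frac1{2q},\ q\big)$, and
\item one large task with $(C,D,T)=(x+2/q,\ 1+1/q,\ q)$.
\end{itemize}
Under periodic releases from time $0$, the small tasks run in groups of $M$ identical jobs. Within $[0,1)$, they occupy all processors for a total time of $x+(1-1/M)x=1-x$. The large task receives at most $x+1/q$ units and misses its deadline. The demand of the small tasks is $0$ for $t<1$, and at most $Mx(t-1)+(M-1)x+O(t/q)$ for $t\ge1$. Thus Eq.~\eqref{eq:demand} holds, and Lemma~\ref{lem:feasible} completes the proof.
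\end{proof}

\section{Conclusion and Extensions}

We have determined the utilization bound of global RM, and the speed-up factors of global DM for implicit, constrained, and arbitrary deadlines, on any number $M\ge2$ of processors. All the extremal systems fail under a synchronous release. Carry-in work can therefore harm an individual task system, but it does not affect these worst-case bounds.

Two questions are not settled here. First, Theorem~\ref{thm:dm} concerns the scheduling algorithm, and we have not given a closed-form test that attains its factor. Second, Theorem~\ref{thm:rm} is optimal in terms of $M$, $U_{\max}$, and $\Us$, but a test that reads every $U_i$ may accept more. Eq.~\eqref{eq:two} suggests the condition $(1+U_{\max})^{M-1}\prod_i(1+U_i)\le2^M$, which for $M=1$ is the hyperbolic bound~\cite{BBB}. We do not know whether it is sufficient for $M\ge2$.

\section*{Appendix A: Proofs}

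\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We use the identities $e^\rho=2-\sigma$ and $\sigma-u=\frac{\sigma(1-\sigma)}{2-\sigma}$. The required inequality is equivalent to
\begin{equation}\label{eq:goal}
E:=\|w\|-\lambda\rho-\sigma\ell\ \ge\ -(\sigma-u)(1+\gamma).
\end{equation}
For $\ell\le2$, take
\[
\lambda=\max\Big\{1+\sigma,\ \Big(1+\frac\sigma2\Big)\ell\Big\},\qquad
w(t)=\min\Big\{1,\ \frac\lambda{\min\{t,1\}}-1,\ 2\Big(\frac\lambda t-1\Big)\Big\}.
\]
As $\lambda\ge\ell$, this is a weight. Admissibility follows from the second entry of the minimum for $t\le1$, and from the third for $t>1$. Clearly $\lambda\le\ell+1$, and $\lambda\le2$ if $\ell\le4/3$. Put $K=(2+\sigma)^2(2-\sigma)$.

\smallskip\noindent\textbf{Case 1:} $\ell\le2$ and $\lambda\le2$.
Let $t^*=\frac{2\lambda}{1+\lambda}\ge1$. Within $(0,\ell]$, the weight equals $1$ up to $\lambda/2$, then $\lambda/t-1$ up to $1$, then $\lambda-1$ up to $t^*$, and $2(\lambda/t-1)$ afterwards. If $\lambda=1+\sigma$, then $\ell\le t^*$ and $\|w\|=\sigma\ell+\lambda\ln\frac2\lambda$. Otherwise $\lambda=(1+\sigma/2)\ell$, so $\ell/t^*=\frac{1+\lambda}{2+\sigma}\ge1$ and
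\[
\|w\|=2\lambda-2\ell+\lambda\ln\frac2\lambda+2\lambda\ln\frac\ell{t^*}
=\sigma\ell+\lambda\ln\frac2\lambda+2\lambda\ln\frac{1+\lambda}{2+\sigma}.
\]
In both situations, $E=\varphi(\lambda)$, where
\[
\varphi(\lambda)=\lambda\ln\frac{2(1+\lambda)^2}{\lambda K},\qquad
\varphi'(\lambda)=\ln\frac{2(1+\lambda)^2}{\lambda K}+\frac{\lambda-1}{\lambda+1}.
\]
The derivative is increasing for $\lambda\ge1$. Since $(1+\sigma)(2-\sigma)=2(1+2\gamma)$, we have
\[
\varphi'(1+\sigma)=\frac\sigma{2+\sigma}-\ln(1+2\gamma)\ge\frac\sigma{2+\sigma}-\frac{\sigma(1-\sigma)}2\ge0 .
\]
Hence $E\ge\varphi(1+\sigma)$. The inequality $(1+s)\ln(1+s)\le s+s^2/2$ for $s\ge0$ now gives
\[
-\varphi(1+\sigma)=\frac{2(1+2\gamma)\ln(1+2\gamma)}{2-\sigma}\le\frac{4\gamma(1+\gamma)}{2-\sigma}=(\sigma-u)(1+\gamma).
\]

\noindent\textbf{Case 2:} $\ell\le2$ and $\lambda>2$.
Here $\lambda=(1+\sigma/2)\ell\le2+\sigma$. The weight equals $1$ up to $2\lambda/3\le\ell$, and $2(\lambda/t-1)$ afterwards. Thus $\|w\|=\sigma\ell+2\lambda\ln\frac3{2+\sigma}$ and $E=-\lambda\ln(K/9)$. If $K\le9$, then $E\ge0$. Otherwise, using $K-9=(1-\sigma)(\sigma^2+3\sigma-1)$,
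\[
-E\le\frac{(2+\sigma)(K-9)}9=(\sigma-u)-\frac{(1-\sigma)^3(1+\sigma)(4+\sigma)}{9(2-\sigma)}\le\sigma-u .
\]

\noindent\textbf{Case 3:} $\ell>2$.
Take instead $\lambda=\ell+1-\rho\le2+y$ and $w(t)=\min\{1,\lambda-t\}$. This pair is admissible because $\lambda-t=t(\lambda/t-1)$. We have $\|w\|=\ell-\rho^2/2$ and $1-\rho-\sigma=e^\rho-1-\rho\ge0$. Therefore
\[
E=(1-\rho-\sigma)\ell-\rho+\frac{\rho^2}2\ \ge\ 2-3\rho+\frac{\rho^2}2-2\sigma .
\]
The bounds $e^{-\rho}\le1-\rho+\rho^2/2$ and $e^\rho\ge1+\rho+\rho^2/2$ give $u+\sigma=1+2e^{-\rho}-e^\rho\le2-3\rho+\rho^2/2$. So $E\ge u-\sigma$, and Eq.~\eqref{eq:goal} holds in all three cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dbf}]
The demand is
\[
M\sum_{j=1}^qh\Big\lfloor\frac t{\theta+jh}\Big\rfloor\le Mg(t),\qquad\text{where } g(t)=\int_\theta^1\Big\lfloor\frac tT\Big\rfloor dT .
\]
For $t\le1$, we have $g(t)=\max\{0,t-\theta\}\le(1-\theta)t$. Let $t\ge1$, and write $\langle\cdot\rangle$ for the fractional part. Substituting $v=1/T$ gives
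\[
1-\theta+(t-1)\ln\frac1\theta-g(t)=\int_1^{1/\theta}\big(\langle tv\rangle-(v-1)\big)\frac{dv}{v^2}.
\]
The factor $v^{-2}$ is positive and decreasing. By integration by parts, it is enough to show that $\int_1^{1+c}\langle tv\rangle\,dv\ge c^2/2$ for $0<c\le1/\theta-1$.

The average of the fractional part over an interval of length $L$ is at least $L/2$ if $L\le1$, and at least $\lfloor L\rfloor/(2L)\ge1/4$ if $L\ge1$. For $L=tc$, both bounds are at least $c/2$, because $t\ge1$ and $c\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
We measure execution times at speed $x'$. Give the large task top priority. For large $q$, each of its jobs takes at most one time unit. It therefore meets its deadlines, and it runs for at most $\min\{t,1\}+t/q$ units in any interval of length $t$.

Schedule the small tasks on the remaining processors by global EDF with fixed tie-breaking. Let $\delta=O(1/q)$ be their maximum density at speed $x'$, and assume $\delta<1$. Suppose that a small job misses its deadline $d$. Delete all small jobs with later deadlines, which does not affect the other jobs. The remaining jobs that one small task releases from any time $r<d$ onward need at most $\delta(d-r)$ units in total.

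Let $I(s)$ be the amount of time in $[s,d)$ during which some processor is idle. At such instants, every task with a pending job runs. Let $r$ be the start of the maximal interval ending at $d$ throughout which the failing task has a pending job. Then $I(r)\le\delta(d-r)$. Let $s\le r$ be the earliest time with $I(s)\le\delta(d-s)$. It exists because $\delta<1$ and all processors are idle before the schedule starts. Put $t=d-s>0$.

For every $r'<s$, we have $I(r')-I(s)>\delta(s-r')$. In particular, there are idle instants arbitrarily close before $s$, so fewer than $M$ small tasks carry unfinished work across $s$. For such a task, let $r'<s$ be the start of its current interval of continuously pending work. It has executed more than $\delta(s-r')$ units since $r'$, so it executes at most $\delta t$ units in $[s,d)$. The other small tasks together execute at most $\mathrm{dbf}(t)/x'$ units there. Counting the work in $[s,d)$ gives
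\[
M(1-\delta)t\le\min\{t,1\}+\frac tq+M\delta t+\frac{\mathrm{dbf}(t)}{x'} .
\]
By Eq.~\eqref{eq:demand}, $(1-x/x')(Mt-\min\{t,1\})\le O(t/q)$. Since $Mt-\min\{t,1\}\ge t$, this is impossible for large $q$.
\end{proof}

\end{document}
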